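# Logarithmic divergence of the emergent random field at the yielding transition of a mean-field elasto-plastic model with random kicks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sample-to-sample fluctuations of an athermally and quasi-statically sheared mean-field elasto-plastic model in which plastic events produce Gaussian stress kicks of both signs. We assume that the deterministic limit of the model is regular. We prove that the stress, averaged over a narrow strain window, is asymptotically Gaussian, and we obtain its variance exactly to leading order, also on approaching the spinodal and the critical point. The disconnected susceptibility scales as the square of the connected one up to logarithmic factors. In contrast with the model without kicks, the variance of the effective random field has no thermodynamic limit: it grows at least as the logarithm of the system size.

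## I. INTRODUCTION

A slowly sheared amorphous solid may yield gradually or through a sudden drop of the stress, depending on its preparation. Ozawa et al. [1] proposed that these two regimes meet at a critical point like that of the driven random-field Ising model (RFIM) [2]. Elasto-plastic models (EPMs) [3] provide a setting in which this proposal can be examined analytically.

Rossi and Tarjus [4] computed the disconnected susceptibility of a mean-field EPM under athermal quasi-static (AQS) shear. They found that $\Delta_{\rm eff}=\chi_{\rm dis}/\chi_{\rm con}^2$ is finite at yielding and identified it with the variance of an emergent random field. In their model a plastic event destabilizes all sites equally. Elastic interactions, however, have both signs, and this makes the solid marginally stable. Mean-field models with random kicks retain this feature [5,6], and Ref. [4] left their fluctuations as an open problem.

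For Gaussian kicks, that is, for the Hébraud-Lequeux model [5], Popović, de Geus and Wyart [7] obtained the ductile-to-brittle transition from the deterministic AQS equation. Jagla [8] described the avalanches as a first-passage problem. Parley and Sollich [9] found Landau exponents for the average behavior together with avalanche statistics unlike those of the RFIM, and they measured the disconnected susceptibility in simulations. We know of no analytic result for this susceptibility.

Here we obtain one, starting from the $N$-site dynamics. The kicks add to $\Delta_{\rm eff}$ a contribution that diverges with $N$. Its leading amplitude does not depend on the initial distribution or on the distribution of stress jumps.

Our approach draws on earlier work on Brownian particles. An anomalous variance $\ln N/N$ was found for the edge of a swarm of "Brownian bees" by linearizing a Langevin equation and imposing a cutoff [10,11]. Our logarithm has the same diffusive origin. Testing the particle density against heat kernels is a known device in first-passage problems [12] and in the Atlas model [13]. The additional difficulty under AQS loading is that the strain can only increase, and only between avalanches whose sizes diverge with $N$.

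Section II defines the model. Section III introduces the susceptibilities and states the main theorem, which is derived in Sec. IV. Section V gives its consequences for the random field, and Sec. VI concludes. Three lemmas are proved in the appendices.

## II. THE MODEL AND ITS MEAN-FIELD LIMIT

### A. Definition

Each of $N$ sites has a stability $x_i\ge0$, its distance to the yield threshold. The stress is $1-m_N$, with $m_N=N^{-1}\sum_i x_i$. The initial stabilities are independent with density $P_0$. The dynamics has four rules.

1. A strain increment $d\gamma$ lowers every $x_i$ by $2\mu_2d\gamma$.
2. A site that reaches $x_i=0$ yields and jumps to a value $\hat x$ drawn independently from $g$. The event joins a queue.
3. The queued events are processed one at a time. Each gives every site an independent Gaussian kick of mean $-x_c/N$ and variance $2D/N$. The kick is delivered continuously, as a Brownian increment, and rule 2 applies meanwhile.
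4. The strain increases only when the queue is empty.

We take $D>0$, $g$ supported in $[x_-,x_+]$ with $x_->0$, and $0\le x_c<\langle\hat x\rangle$. The case $x_c=0$, $\hat x=1$ is the Hébraud-Lequeux model with a single threshold. Setting $D=0$ with fixed jumps gives a model solved in Ref. [4].

Let $Nt$ be the number of processed events and $NA(t)$ the number of yields. The queue length is $NQ$, with $Q=A-t\ge0$, and an avalanche is an excursion of $Q$ away from zero. Let $\gamma_N(t)$ be the strain and define

$$y(t)=2\mu_2\gamma_N(t)+x_ct,\qquad X_i(t)=x_i(t)+y(t)=W_i(t)+R_{i,n_i(t)}. \tag{1}$$

The $W_i$ are independent Brownian motions of variance $2Dt$, and $n_i$ counts the yields of site $i$. The variable $R_{i,l}$ is the initial stability plus the first $l$ jumps. A site yields when $X_i$ meets the boundary $y$.

### B. Mean-field limit and AQS evolution

The deterministic AQS equation is [7,9]

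$$\partial_tP=D\partial_x^2P+v(t)\partial_xP+g,\qquad P(0,t)=0,\qquad D\partial_xP(0,t)=1. \tag{2}$$

In other words, $P$ is the law of a single site driven by the boundary $b(t)=\int_0^tv$, and $v$ is such that this site yields on average $t$ times by time $t$. Put $a=v-x_c$. The limiting strain and mean stability are

$$2\mu_2\gamma(t)=\int_0^ta,\qquad m=m(0)+(\langle\hat x\rangle-x_c)t-2\mu_2\gamma(t). \tag{3}$$

We make the following assumption, which concerns only the deterministic problem.

**(H)** Equation (2) has a solution on $[0,T]$ with $v$ continuous, $P_0(x)\le Cxe^{-x/C}$, and $P(x,t)=x/D+O(x^2)$ uniformly in $t$. Moreover, $a(t)\asymp(T-t)^{q-1}$ with $q=1$, $2$ or $3$.

Here $\asymp$ means that the ratio lies between positive constants. The case $q=1$ describes any stretch of loading without a transition. For $q=2$ the endpoint $T$ is a spinodal, and for $q=3$ it is the critical point. These are the regular behaviors behind the Landau exponents of Refs. [7,9].

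We do not prove (H) for general $P_0$. It holds with $q=1$ for the stationary state,

$$v=\langle\hat x\rangle,\qquad P(x)=\frac1D\int_0^xdx'\,e^{-v(x-x')/D}\int_{x'}^\infty g. \tag{4}$$

## III. SAMPLE-TO-SAMPLE FLUCTUATIONS AND THE EFFECTIVE RANDOM FIELD

As in Ref. [4], we define $\chi_{\rm con}=dm/d\gamma$ and $\chi_{\rm dis}(\gamma)=N\,{\rm Var}\,m_N(\gamma)$, where the variance is over all sources of randomness. It is convenient to isolate the plastic part of the response,

$$\chi_{\rm pl}\equiv1+\frac{\chi_{\rm con}}{2\mu_2}=\frac{\langle\hat x\rangle-x_c}{a}. \tag{5}$$

Let $\phi\ge0$ be smooth, with compact support and unit integral, and let $\phi_w(\gamma)=\phi(\gamma/w)/w$. For any function $F$ of the strain, write $F^w=\int\phi_w(\gamma-\gamma_0)F(\gamma)\,d\gamma$. The disconnected susceptibility at strain resolution $w$ is

$$S_w=N\,{\rm Var}\,m_N^w .$$

**Theorem.** *Assume (H). Fix $0\le\beta<\alpha<1/2$, and take $w=N^{-\alpha}$ and $\gamma_0=\gamma(T)-c_0N^{-\beta}$, with $0<c_0<\gamma(T)$. As $N\to\infty$,*

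$$S_w=(1+o(1))\,\frac D\pi\Big[\alpha-\beta\Big(1-\frac1q\Big)\Big](\chi_{\rm pl}^w)^2\ln N, \tag{6}$$

*and $(m_N^w-m^w)\sqrt{N/S_w}$ converges in law to a standard Gaussian. The usual disconnected susceptibility, averaged over the window, satisfies*

$$S_w\le\chi_{\rm dis}^w\le(\chi_{\rm pl}^w)^2(\ln N)^C. \tag{7}$$

The following heuristic argument, which is not used in the proof, explains the logarithm. Since $P\simeq x/D$, displacing the boundary by $\eta$ for a time $u$ makes an extra fraction of order $\eta\sqrt{u/D}$ of the sites yield. Over the same time, the number of yields per site fluctuates by $\sqrt{u/N}$. The two effects must cancel to keep the queue short. Every time scale therefore contributes a displacement of order $\sqrt{D/N}$, and the variances add. For $D=0$ the response does not depend on $u$, so short scales contribute little.

## IV. SUSCEPTIBILITIES IN THE RANDOM-KICK EPM

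### A. Control of the fluctuations

Let $\eta=y-b=2\mu_2[\gamma_N(t)-\gamma(t)]$. The function $\eta+\int_0^ta$ starts from zero, is nondecreasing, and is constant during avalanches. Set

$$\Lambda=(\ln N)^k,\qquad E_+=\Lambda^2N^{-1/2},\qquad E=\Lambda^3N^{-1/2},$$

with $k$ a large constant. Let $\tau$ be the first time at which $\eta$ reaches $E_+$ or $-E$, or $T$ if there is no such time. If $E_+$ is reached during a strain increase, we halt that increase there.

Probabilistic estimates hold on a *good event* whose complement has probability smaller than any power of $1/N$. The symbol $\|\cdot\|$ denotes the $L^2$ norm restricted to this event. We write $X\lesssim Y$ if $X\le(\ln N)^CY$ on it, with $C$ independent of $k$, and $X=\tilde O(Y)$ if $|X|\lesssim Y$.

Let $z_i=X_i-b$. Denote by $U_N(r,t)$ the fraction of sites with $z_i\le r$, and by $U(r,t)$ the cumulative distribution of $P$.

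**Lemma 1.** *For $s\le t\le\tau$ and $r\ge-E$,*

$$U_N(r,t)-U(r,t)=\tilde O\big(E(|r|+E)\big),\qquad Q(t)-Q(s)=\tilde O\big(E(\sqrt{t-s}+E)\big). \tag{8}$$

Since $\eta$ falls at rate $a$ during an avalanche, (H) limits the duration of an avalanche to $CE^{1/3}$. Hence

$$Q\lesssim E^{7/6}. \tag{9}$$

Next, introduce the kernels

$$G(x,u)=\frac{e^{-x^2/4Du}}{\sqrt{4\pi Du}},\qquad p_x(u)=\frac xuG(x,u),\qquad h_x(u)=2D\,\partial_uG(x,u).$$

For $x>0$, $p_x$ is the Brownian first-passage density. The Laplace transforms of $p_x$ and $h_x$ are $e^{-x\sqrt{\omega/D}}$ and $\sqrt{D\omega}\,e^{-x\sqrt{\omega/D}}$. A star denotes convolution in time.

To a test function $f(X,s)$ we associate the noise

$$\begin{aligned}\xi[f]={}&\frac1N\sum_i\Big[f(x_i(0),0)-\int P_0f(\cdot,0)\Big]+\frac1N\sum_i\int\partial_Xf(X_i,s)\,dW_i\\&+\frac1N\sum_{\rm yields}\big[f(y+\hat x,s)-\langle f(y+\hat x,s)\rangle\big].\end{aligned} \tag{10}$$

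The middle term is a continuous martingale with quadratic variation $V[f]/N$, where

$$V[f]=2D\int ds\,\frac1N\sum_i\big(\partial_Xf(X_i,s)\big)^2 .$$

Let $\xi_L(t)$ be the noise, accumulated up to time $t$, for the function

$$f_{t,L}(X,s)=2D\,G(X-b(t)+L,\,t-s).$$

Finally, call a kernel $\kappa(t,s)$ *admissible* if $|\kappa|\le C(t-s)^{-1/2}$ and $|\partial_s\kappa|\le C(t-s)^{-3/2}$. We write $(\kappa\eta)(t)=\int_0^t\kappa(t,s)\eta(s)\,ds$.

**Lemma 2.** *For $L=N^{-2/5}$ or $L=\Lambda^{-4}$, there is an admissible $\kappa_L$ such that, for $t\le\tau$,*

$$p_L*\eta=h_L*Q-\xi_L-\kappa_L\eta+\tilde O(N^{-11/20}). \tag{11}$$

*Moreover $\xi_L=\tilde O(N^{-1/2})$, and every admissible $\kappa$ satisfies*

$$\kappa\eta=\tilde O(N^{-1/2}),\qquad\|(\kappa\eta)(t)\mathbf 1_{t\le\tau}\|\le C\sqrt{\ln\ln N/N}. \tag{12}$$

**Lemma 3.** *If $k$ is large enough, then on the good event $-E<\eta<E_+$ throughout $[0,T]$.*

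Lemma 3 is a quantitative mean-field limit. It also shows that the first two lemmas hold on the whole interval.

### B. From fixed plastic time to fixed strain

Let $t_N(\gamma)$ and $t(\gamma)$ be the plastic times at strain $\gamma$ in the finite system and in the limit. Between avalanches $A=t_N$, so averaging Eq. (1) over the sites gives

$$m_N(\gamma)-m(\gamma)=(\langle\hat x\rangle-x_c)\,[t_N(\gamma)-t(\gamma)]+\zeta(\gamma). \tag{13}$$

Here $\zeta$ collects the fluctuations of the initial mean, of $N^{-1}\sum_iW_i$, and of the sum of the jumps. Doob's inequality gives $\|\zeta\|\le CN^{-1/2}$.

The bad event does not contribute to the variances. Indeed, $t_N(\gamma)>t$ with $\gamma\le\gamma(T)$ requires

$$t\le A(t)\le\frac1N\sum_i\#\Big\{l:R_{i,l}\le2\mu_2\gamma(T)+x_ct+\max_{s\le t}|W_i(s)|\Big\}.$$

Each summand equals $x_ct/\langle\hat x\rangle+O(\sqrt t)$ in every $L^p$ norm, and $x_c<\langle\hat x\rangle$. All moments of $t_N$, and hence of $m_N$, are therefore bounded uniformly in $N$.

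Put $t_0=t(\gamma_0)$. The strain window corresponds to a plastic-time window of width

$$\delta=\frac w{a(t_0)}\asymp N^{-\alpha+\beta(1-1/q)}, \tag{14}$$

on which $a\asymp a(t_0)$. Let $\Phi$ be the primitive of $\phi_w(\cdot-\gamma_0)$. Because $t_N(\gamma)$ is the measure of $\{t:\gamma_N(t)\le\gamma\}$,

$$t_N^w-t^w=-\int\big[\Phi(\gamma_N(t))-\Phi(\gamma(t))\big]dt .$$

Expanding $\Phi$ and using $|\eta|\le E\ll w$ yields

$$m_N^w-m^w=-\chi_{\rm pl}^w\Big[\int\psi\eta\,dt+O(E^2/w)\Big]+\zeta^w. \tag{15}$$

The weight $\psi(t)\propto\phi_w(\gamma(t)-\gamma_0)$ has unit integral and is supported in $|t-t_0|\le C\delta$. It obeys $|\psi|\le C/\delta$ and $|\psi'|\le C/\delta^2$.

### C. Expression of the disconnected susceptibility

We integrate Eq. (11) against $\psi$, with $L=N^{-2/5}$, and estimate the terms.

- Since $\int|\psi(t+u)-\psi(t)|\,dt\le C\min(u/\delta,1)$, replacing $p_L*\eta$ by $\eta$ costs at most $CEL/\sqrt\delta=o(N^{-1/2})$.
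- The function $s\mapsto\int\psi(t)h_L(t-s)\,dt$ is bounded by $C(|t_0-s|+\delta)^{-3/2}$. Near $t_0$ this follows by integrating by parts. Up to the end of the window $a\ge c\,a(t_0)$, so Eq. (8) gives $Q\lesssim E\sqrt{E/a(t_0)}$. The queue term is thus $\tilde O(E\sqrt{E/w})=o(N^{-1/2})$.
- The term $\kappa_L\eta$ is controlled by Eq. (12).

It follows that

$$\Big\|\int\psi\eta\,dt+\xi[F]\Big\|\le C\sqrt{\ln\ln N/N},\qquad F(X,s)=\int_{t>s}\psi(t)f_{t,L}(X,s)\,dt. \tag{16}$$

The function $F$ is bounded at $s=0$ and at the positions reached after a jump. The first and third terms of Eq. (10) therefore have variance $O(1/N)$, and it remains to compute $V[F]$.

With $z=X-b(s)$ and $d=b(t)-b(s)$,

$$-\partial_XF=\int_{t>s}\psi(t)\,p_{z+L-d}(t-s)\,dt .$$

Lemma 1 gives $U_N(r,s)\le Cr^2$ for $r\ge N^{-2/5}$, and therefore

$$\frac1N\sum_ie^{-z_i^2/C\varrho}\le C'\varrho\qquad\text{for }\varrho\ge N^{-4/5}. \tag{17}$$

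Put $u=t_0-s$ and take $C_1$ large. Consider first $u\le C_1\delta$. For $x=z+L>0$ and $u'=t-s$,

$$|p_{x-d}(u')|\le C\big(xu'^{-3/2}+u'^{-1/2}\big)e^{-x^2/Cu'} .$$

Integrating over $u'$ gives $|\partial_XF|\le C\delta^{-1}e^{-z^2/C\delta}$. By Eq. (17), this range contributes $O(1)$ to $V$.

For $u>C_1\delta$, a Taylor expansion gives

$$|\partial_XF+p_z(u)|\le C\Big(\frac\delta u+\sqrt u+\frac L{\sqrt u}\Big)\frac{e^{-z^2/Cu}}u .$$

By Eq. (17), replacing $(\partial_XF)^2$ by $p_z(u)^2$ changes $V$ by $O(1)$. Replacing the empirical density by $P$ changes it by $\tilde O(E\int_\delta^\infty u^{-3/2}du)=o(1)$, as follows from Eq. (8) and an integration by parts. Replacing $P$ by $z/D$ costs another $O(1)$. What is left is

$$V[F]=2D\int_{C_1\delta}^{t_0}du\int_0^\infty\frac zD\,p_z(u)^2\,dz+O(1)=\int_{C_1\delta}^{t_0}\frac{D\,du}{\pi u}+O(1)=\frac D\pi\ln\frac1\delta+O(1). \tag{18}$$

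Equations (14)–(16) and (18) give Eq. (6). A continuous martingale is a time-changed Brownian motion, and here its quadratic variation is deterministic to leading order. This gives the Gaussian limit.

The first inequality in Eq. (7) is Jensen's inequality. The second follows from Eq. (13), because $|t_N(\gamma)-t(\gamma)|\le CE/a(t_0)$ in the window. This completes the proof of the theorem.

## V. RESULTS FOR THE STRENGTH OF THE RANDOM FIELD

At a fixed strain before the transition, or in the ductile regime, one may take $\beta=0$ and $\alpha$ arbitrarily close to $1/2$. The window average of $\chi_{\rm dis}$ then diverges with $N$ although $\chi_{\rm con}$ is finite. In the stationary state (4), where (H) is verified and $\chi_{\rm pl}=1$, this conclusion is unconditional.

On approaching a spinodal or the critical point ($\beta>0$, $q=2$ or $3$), one has $\chi_{\rm pl}\simeq\chi_{\rm con}/2\mu_2\to\infty$. The theorem then gives

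$$\frac{\chi_{\rm dis}^w}{(\chi_{\rm con}^w)^2}\ \ge\ \frac{S_w}{(\chi_{\rm con}^w)^2}\ \simeq\ \frac D{\pi(2\mu_2)^2}\Big[\alpha-\beta\Big(1-\frac1q\Big)\Big]\ln N. \tag{19}$$

The limiting values of the amplitude in Eq. (6) are as follows.

| Regime | Limit | Amplitude of $(\chi_{\rm pl}^w)^2\ln N$ |
|---|---|---|
| Fixed strain | $\beta=0$, $\alpha\to1/2$ | $D/2\pi$ |
| Spinodal | $\alpha,\beta\to1/2$ | $D/4\pi$ |
| Critical point | $\alpha,\beta\to1/2$ | $D/6\pi$ |

By Eq. (7), the RFIM relation $\chi_{\rm dis}\sim\chi_{\rm con}^2$ holds in the presence of kicks up to powers of $\ln N$. The finiteness of $\Delta_{\rm eff}$ is lost for every $D>0$ satisfying (H).

The origin of the random field also changes. For $D=0$, all the sources of disorder affect its strength [4]. For $D>0$, the leading term comes from the Brownian part of Eq. (10) alone, and it is spread evenly over the logarithm of the time elapsed before the measurement.

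## VI. CONCLUSION

We have computed the leading sample-to-sample fluctuations of a marginally stable mean-field EPM under AQS shear. The models with and without kicks share their Landau exponents, but only the latter has an emergent random field of finite strength.

The result rests on (H), which in particular requires a marginal initial state, and on the update rule of Sec. II. The exact amplitude is established for resolutions down to $N^{-1/2+\epsilon}$. For the unsmoothed stress we have only the bounds (7). We expect the lower bound with $\alpha\to1/2$ to be sharp but have not proved it. The case of Lévy kicks [6] remains open.

## APPENDIX A: COMPARISON WITH INDEPENDENT SITES

We prove Lemma 1. Give each site a copy that has the same $W_i$ and $R_{i,l}$ but is driven by the boundary $b$. The copies are independent, have law $P$, and yield on average $t$ times. Define

$$M_i(t)=\max_{s\le t}[b(s)-W_i(s)],\qquad Z_i=M_i-b+W_i\ge0,$$

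and define $M_i^y$ in the same way with $y$ in place of $b$. The copy has yielded once for each $R_{i,l}\le M_i$, and the true site once for each $R_{i,l}\le M_i^y$. Up to time $\tau$, $|M_i^y-M_i|\le E$.

Call a site *ambiguous* if some $R_{i,l}$ lies within $E$ of $M_i$. An unambiguous site coincides with its copy. For an ambiguous site the two counts differ by at most one, and both positions obey $z\ge Z_i-E$. Let $K(r,t)$ be the fraction of sites that are ambiguous and have $Z_i\le r$.

The points $R_{i,l}$ are independent of $W_i$, and their intensity at $r$ is at most $Cr$. Indeed, the intensity equals $P_0$ below $x_-$, and it is bounded because the jumps are at least $x_-$ and $P_0$ has an exponential envelope. With an overline denoting the average,

$$\overline K\le CE\,\overline{(M+E)\mathbf 1_{Z\le r}} .$$

Replacing $v$ by its maximum $v_1$ increases $M$ and decreases $Z$. For this constant drift, the reflection principle bounds the joint density of $(M,Z)$ by

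$$C(M+Z)\,t^{-3/2}\exp\Big[-\frac{(M+Z)^2}{4Dt}+\frac{v_1(M+Z)}{2D}\Big].$$

Thus $\overline{M\mathbf 1_{Z\le r}}\le Cr$ uniformly for $t\le T$. Since $NE^2\ge1$, Bernstein's inequality gives

$$K(r,t)\lesssim E(r+E). \tag{A1}$$

Uniformity in $r$ and $t$, here and below, follows from a union bound on a grid of polynomially small mesh and the modulus of continuity of the $W_i$.

The function $U_N(r,t)$ differs from the empirical distribution of the copies by at most $K(r+E,t)$. The latter differs from $U$ by $\tilde O(\sqrt{U/N}+1/N)$, and $U\le Cr^2$. This proves the first bound in Eq. (8).

For the second bound, the difference between the two counts of a site can change during $[s,t]$ only if $M_i$ or $M_i^y$ increases. This requires $Z_i\le2E$ at some time in the interval, so that $Z_i(s),Z_i(t)\lesssim\sqrt{t-s}+E$. The site must also be ambiguous at $s$ or at $t$. By Eq. (A1), such sites contribute $\tilde O(E(\sqrt{t-s}+E))$. By Bernstein's inequality, the number of yields per copy in $[s,t]$ is $t-s+\tilde O(\sqrt{(t-s)/N}+1/N)$. Adding the two estimates proves the lemma.

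## APPENDIX B: THE LINEAR EQUATION FOR THE BOUNDARY

### 1. An exact identity

Let $f$ solve $\partial_sf+D\partial_X^2f=0$ in the region occupied by the sites, and put $Jf(X,s)=\langle f(X+\hat x,s)\rangle-f(X,s)$. We apply Itô's formula to the true sites and subtract its average for a copy. This gives

$$\begin{aligned}&\frac1N\sum_if(X_i(t),t)-\int P(x,t)f(b(t)+x,t)\,dx\\&\qquad=\xi[f]+\int_0^t\big[Jf(y(s),s)-Jf(b(s),s)\big]dA(s)+\int_0^tJf(b(s),s)\,dQ(s).\end{aligned} \tag{B1}$$

We use the heat-kernel bounds

$$|\partial_x^i\partial_u^jG(x,u)|\le C(u+x^2)^{-(1+i+2j)/2}e^{-x^2/Cu}. \tag{B2}$$

Throughout, $d=b(t)-b(s)$ satisfies $0\le d\le C(t-s)$, so shifting $x$ by $d$ only changes the constants. Since $\hat x\ge x_-$, the term $\langle f(X+\hat x,s)\rangle$ has bounded derivatives near the boundary for the functions considered below.

Lemma 1 has two further consequences. First, $A(t)-A(s)\lesssim t-s+E^2$. Second, let $u=t-s$ and $L\ge E$, and suppose that $|j(s)|\le C(u+L^2)^{-1}$ and $|j'(s)|\le C(u+L^2)^{-2}$. Then

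$$\int j\eta\,dQ=\tilde O\big(E^2/L+E^{7/6}\big). \tag{B3}$$

To see this, split the integral into dyadic blocks on which $u+L^2\asymp\varrho$. On such a block, $Q$ oscillates by $\tilde O(\min(E\sqrt\varrho,E^{7/6}))$. Since $\eta+\int a$ is monotone, the total variation of $j\eta$ is at most $C(E+\varrho)/\varrho$. Integrating by parts on each block and summing gives Eq. (B3).

### 2. Derivation of Eq. (11)

Take $f=f_{t,L}$ and $u=t-s$. The left side of Eq. (B1) vanishes, because at $s=t$ this function is concentrated at $b(t)-L$, where there are no sites.

We expand the first integrand in $\eta$. The remainder is at most $CE^2(u+L^2)^{-3/2}$, and its integral against $dA$ is $\tilde O(E^2/L)$. The coefficient of the linear term is

$$j(s)=p_{L-d}(u)-\langle p_{L-d+\hat x}(u)\rangle\equiv p_L(u)+\kappa_L(t,s).$$

The kernel $\kappa_L$ is admissible, since $p_{L-d}-p_L$ is the integral over a length $d\le Cu$ of $\partial_xp_x=O(u^{-3/2})$. Equation (B3) allows us to replace $dA=ds+dQ$ by $ds$.

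We integrate the last term of Eq. (B1) by parts. The boundary terms vanish, and

$$-\frac d{ds}Jf(b(s),s)=-h_L(u)+O\big((u+L^2)^{-1}\big).$$

This term therefore equals $-h_L*Q+\tilde O(E^{7/6})$. Both $E^2/L$ and $E^{7/6}$ are smaller than $N^{-11/20}$, which proves Eq. (11).

### 3. Noise and memory terms

For $z\ge-E$, Eq. (B2) gives $|\partial_Xf|\le C\varrho^{-1}e^{-z^2/C\varrho}$ with $\varrho=u+L^2$. By Eq. (17), $V[f]\le C\ln(2/L)$. In Eq. (10), the initial terms have bounded variance, because $P_0\le Cx$, and are at most $C/L$. The jump terms are bounded. Exponential martingale and Bernstein inequalities then give

$$\xi_L=\tilde O(N^{-1/2}),\qquad\|\xi_L(t)\mathbf 1_{t\le\tau}\|^2\le C\ln(2/L)/N. \tag{B4}$$

The first bound extends from a grid to all $t$, because Eq. (B1) expresses $\xi[f]$ pathwise in terms of $f$.

Now take $L=\Lambda^{-4}$ and write $\eta_L=p_L*\eta$. For an admissible kernel, extended by zero to $s>t$,

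$$\int_0^t|\kappa(t,s)-\kappa(t,s+u)|\,ds\le C\min(\sqrt u,1).$$

Averaging over $u$ with the weight $p_L(u)$ gives

$$|\kappa\eta-\kappa\eta_L|\le CEL\ln(2/L)\le N^{-1/2}. \tag{B5}$$

Also $|h_L*Q|\lesssim E^{7/6}/L\ll N^{-1/2}$. Equation (11) thus implies

$$|\eta_L(t)|\le B(t)+C\int_0^t\frac{|\eta_L(s)|}{\sqrt{t-s}}\,ds,\qquad B=|\xi_L|+CN^{-1/2}.$$

Iterating this inequality, as in the singular Gronwall lemma [14], gives

$$|\eta_L(t)|\le B(t)+C'\int_0^t(t-s)^{-1/2}B(s)\,ds .$$

Together with Eqs. (B4) and (B5), this proves Eq. (12).

## APPENDIX C: CONFINEMENT OF THE BOUNDARY

We prove Lemma 3 by excluding each of the two exits.

### 1. Upper exit

Suppose that $\eta$ reaches $E_+$ at $t=\tau$. This can only happen during a strain increase, so $Q(t)=0$. In Eq. (B1) take

$$f=2D\,G(X-b(t),u),\qquad u=t-s+\ell^2,\qquad\ell=E_+/\ln N .$$

Every site has $z_i(t)\ge E_+$, so the empirical term is smaller than any power of $1/N$. The term containing $P$ is at least $c\ell$. The left side of Eq. (B1) is therefore at most $-c\ell/2$. We now bound the right side from below.

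*Noise.* Here $|\partial_Xf|\le Cu^{-1}e^{-z^2/Cu}$, and Lemma 1 gives

$$V[f]\lesssim\int_{\ell^2}^{T+1}\frac{u+E^2}{u^2}\,du\lesssim\Lambda^2 .$$

The other two noise terms are $\tilde O(N^{-1/2})$, as in Appendix B. Hence $\xi[f]=\tilde O(\Lambda N^{-1/2})$.

*Queue term.* We have

$$\frac d{ds}G(d,u)=G(d,u)\Big[\frac1{2u}-\frac{d^2}{4Du^2}+\frac{vd}{2Du}\Big]\ge-Cu^{-1/2}.$$

Integrating by parts, with $Q(t)=0$ and $Q\ge0$, shows that this term is at least $-\tilde O(E^{7/6})$.

*Boundary term.* Put $u_0=N^{-2/5}$. For $u\le u_0$ we use the fact that $G(\cdot,u)$ is largest at the origin. The integrand is then at least

$$-CE-2D\,[G(0,u)-G(d,u)]\ge-C(E+\sqrt u),$$

so this range contributes at least $-\tilde O(N^{-3/5})$.

For $u>u_0$ we expand in $\eta$ as in Appendix B. The remainder and the replacement of $dA$ by $ds$ cost $\tilde O(E^2/\sqrt{u_0}+E^{7/6})$. The linear coefficient $p_{-d}(u)-\langle p_{\hat x-d}(u)\rangle$ is admissible. Extending its integral to all $s\le t$ costs $O(E\sqrt{u_0})$, and Eq. (12) bounds the result by $\tilde O(N^{-1/2})$.

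Altogether, $\ell\lesssim\Lambda N^{-1/2}$. Since $\ell=\Lambda^2N^{-1/2}/\ln N$, this is false for large $k$.

### 2. Lower exit

Suppose that $\eta(\tau)=-E$. Then $\int_0^\tau a\ge E$, and we can define $u_1\ge cE$ by $\int_{\tau-u_1}^\tau a=E/2$. By monotonicity, $\eta\le-E/2$ on $[\tau-u_1,\tau]$.

By (H), $E\asymp u_1(T-\tau+u_1)^{q-1}$. On any subinterval of $[0,\tau]$ of length $u$, the integral of $a$ is at least

$$cu(T-\tau+u)^{q-1}\ge c'E\min\{u/u_1,(u/u_1)^3\}.$$

Consider a time $s\le\tau$ at which the current avalanche has age $u$. Since $-E\le\eta\le E_+$, we must have $u\le Cu_1$. It follows, with Eq. (8), that

$$\eta(s)\le E_+-cE(u/u_1)^3,\qquad Q(s)\lesssim E(\sqrt u+E).$$

Choose $\lambda=\theta/\sqrt{u_1}$ with $\theta=\Lambda^{-5/6}$. Then $\lambda Q\lesssim\theta E$. Maximizing over $u$ gives $\eta+\lambda Q\lesssim E_++\theta^{6/5}E=2E_+$. For large $k$ we therefore have

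$$\eta+\lambda Q\lesssim E_+\ \text{ on }[0,\tau],\qquad\eta+\lambda Q\le-E/4\ \text{ on }[\tau-u_1,\tau]. \tag{C1}$$

Take $L=N^{-2/5}$. Lemma 2 gives $h_L*Q=p_L*\eta+e$ with $e=\tilde O(N^{-1/2})$. Introduce the positive kernel

$$\mathcal R=\frac1D\int_0^\infty e^{-\lambda x/D}p_x\,dx .$$

Its Laplace transform is $1/(\lambda+\sqrt{D\omega})$, so its mass is $1/\lambda$ and $\mathcal R*(h_L+\lambda p_L)=p_L$. Consequently,

$$p_L*Q=\mathcal R*p_L*(\eta+\lambda Q)+\mathcal R*e. \tag{C2}$$

Because $L\ll\sqrt{u_1}$ and $\theta\le1$, the mass of $\mathcal R*p_L$ on $[0,u_1]$ is

$$\frac1D\int_0^\infty e^{-\lambda x/D}\,{\rm erfc}\Big(\frac{x+L}{\sqrt{4Du_1}}\Big)dx\ge c\sqrt{u_1}.$$

Evaluating Eq. (C2) at $\tau$, and using Eq. (C1) and $Q\ge0$, we obtain

$$0\le\tilde O(E_+/\lambda)-cE\sqrt{u_1}=E\sqrt{u_1}\,\big[\tilde O(\Lambda^{-1/6})-c\big].$$

This is false for large $k$, and Lemma 3 follows.
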